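\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\NN{\mathbb{N}}
\def\CCI{\hat{\CC}}
\def\G{\Gamma}
\def\g{\gamma}
\def\Gd{\mathcal{G}_{dis}}
\def\Wm{\mathcal{W}_{m}}
\def\Hol{\text{\rm H\"{o}l}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\area}{area}

\begin{document}
\title{Where a devil's coliseum varies
\footnote{2020 Mathematics Subject Classification: 37F10, 37H12.
Keywords: polynomial semigroups, random complex dynamics, Julia sets,
devil's coliseum, singular support, overlaps.}}
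\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a random iteration of polynomials whose semigroup $G$ is compactly generated,
is postcritically bounded, and has disconnected Julia set $J(G)$.
Sumi proved that the probability $T_{\infty}$ of tending to $\infty$ is H\"older continuous
and varies only on $J(G)$, and that it varies on all of $J(G)$ under a separation condition.
We study this question with no separation condition and no hyperbolicity.
For every finitely generated such $G$ and almost every choice of weights,
$T_{\infty}$ varies precisely on $J(G)$, and it is not $C^{\infty}$ near any point of $J(G)$.
For every compact generating set, $T_{\infty}$ varies precisely on $J(G)$ for a generic distribution.
If a suitable generator has weight close to one, then $T_{\infty}$ is non-differentiable on a residual
subset of $J(G)$. On the other hand, we construct a distribution satisfying all of Sumi's hypotheses
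for which $T_{\infty}$ is constant on an open annulus contained in $J(G)$.
\end{abstract}

\section{Introduction}
\label{Introduction}

This paper concerns i.i.d.\ random iteration of polynomials on the Riemann sphere $\CCI$.
The subject goes back to Forn{\ae}ss and Sibony \cite{FS}, and it is closely tied to the dynamics of
semigroups of rational maps, studied by Hinkkanen and Martin \cite{HM}. A general theory joining the two
was built by Sumi \cite{Splms,Scp}.

Let $T_{\infty}(z)$ be the probability that the random orbit of $z$ tends to $\infty$, and let $G$ be
the semigroup generated by the maps of the system. In the main theorem of \cite{Sdc} (Theorem 2.4 there),
the distribution has compact support, $G$ is postcritically bounded, and $J(G)$ is disconnected.
It is shown that $T_{\infty}$ is H\"older continuous on $\CCI$ and locally constant off $J(G)$.
Such a function is called a devil's coliseum. Statement 5 of that theorem is a partial converse to local constancy:
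$T_{\infty}$ does vary along the boundaries of the doubly connected Fatou components, of the Fatou component of $\infty$,
and of the smallest filled-in Julia set. There may be only finitely many of these boundaries, since $J(G)$ can have
finitely many components \cite{SdpbpI,SS}. This leaves the question whether $T_{\infty}$ varies at \emph{every} point of $J(G)$.

The answer is known to be yes for $G=\langle h_{1},\dots,h_{m}\rangle$ under the separation condition
\begin{equation}
\label{eq:sep}
h_{i}^{-1}(J(G))\cap h_{j}^{-1}(J(G))=\emptyset\qquad(i\neq j).
\end{equation}
In that case $T_{\infty}$ is also non-differentiable on a dense subset of $J(G)$; see \cite[Lemma 3.75]{Splms} and \cite[Theorem 2.11]{Sdc}.
Later work treats hyperbolic two-generator semigroups on the boundary of the connectedness locus \cite{S2gen} and
Markov systems with a separation condition \cite{SW}. For expanding systems satisfying (\ref{eq:sep}) there is a multifractal
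analysis of the regularity \cite{JS1,JS2}. Condition (\ref{eq:sep}) ensures that, locally, at most one term on the right of
$T_{\infty}=\sum_{j}p_{j}\,T_{\infty}\circ h_{j}$ is non-constant. Without it, the variations of different terms may cancel.
The results below allow arbitrary overlaps.

\medskip
\noindent{\bf Main Results (rough statements).} Let $G$ be compactly generated and postcritically bounded, with disconnected Julia set.
\begin{itemize}
\item[(I)] For \emph{every} finite generating set and almost every probability vector, both the set of varying points
and the singular support of $T_{\infty}$ are equal to $J(G)$ (Theorem~\ref{t:finite}).
For every compact generating set, the set of varying points is $J(G)$ for a generic distribution (Theorem~\ref{t:generic}).
\item[(II)] Let $g$ be a generator whose Julia set is not a round circle and does not lie in the innermost component of $J(G)$.
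For \emph{all} probability vectors giving $g$ enough weight, $T_{\infty}$ is non-differentiable on a residual subset of $J(G)$ (Theorem~\ref{t:dominant}).
\item[(III)] In the full generality of \cite[Theorem 2.4]{Sdc} the answer to the question is no.
There is a hyperbolic example in which $T_{\infty}$ is constant on an open annulus inside $J(G)$ (Theorem~\ref{t:plateau}).
\end{itemize}

We outline the method. The function $T_{\infty}$ is an average of indicator functions of basins of infinity.
Two such functions which jump across the same curve can cancel only if they jump in opposite directions.
For the curves that we use this is ruled out by the rigidity of local symmetries of Julia sets, which originates with
Levin \cite{Le} and was developed by Luo \cite{Lu}, Dujardin--Favre--Gauthier \cite{DFG} and Ji--Xie \cite{JX}.
For (I), we show that $T_{\infty}$, as a locally integrable function, depends holomorphically on the weights
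even at a vertex of the simplex, where the system is deterministic and $T_{\infty}$ is discontinuous.
Near any point of $J(G)$, some Taylor coefficient at this vertex has a jump. Potential theory then transfers the singularity to almost all weights.
Analyticity in the interior of the simplex is due to Sumi for several classes of systems \cite{Scp,S2gen},
and Br\'emont \cite{Br} used analyticity in the weights to obtain generic statements on self-similar measures.
For (II), a pigeonhole argument finds arbitrarily small regions in which most of the relevant random Julia sets nearly coincide.
For (III), we produce an exact cancellation by a fixed point argument.

The results are stated in section~\ref{Main}, and the facts that we quote are collected in section~\ref{Background}.
Section~\ref{Proofs} contains the proofs and section~\ref{Examples} two examples.

\section{Main results}
\label{Main}

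We follow the notation of \cite{Sdc}. Let $\mathcal{P}$ be the space of polynomials of degree at least two, with the topology of
uniform convergence on $\CCI$. For $\G\subset\mathcal{P}$, let $G=\langle\G\rangle$ be the semigroup that $\G$ generates under composition,
and put $G^{\ast}=G\cup\{\mathrm{Id}\}$. The Fatou set $F(G)$ is the largest open set on which $G$ is normal, and $J(G)=\CCI\setminus F(G)$.
Let $\hat{K}(G)$ be the set of points of $\CC$ with bounded $G$-orbit, and let $P^{\ast}(G)$ be the closure in $\CC$ of the set of finite critical values
of elements of $G$. We write $G\in\Gd$ if $P^{\ast}(G)$ is bounded and $J(G)$ is disconnected.
Such a $G$ is hyperbolic if $P^{\ast}(G)\subset F(G)$.
For one polynomial $g$, we write $J(g)$, $K(g)$ and $F_{\infty}(g)$ for its Julia set, filled-in Julia set and basin of infinity.
The Euclidean $r$-neighborhood of a point or set $A$ is $D(A,r)$.

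Let $\mathfrak{M}_{1}(\G)$ be the space of Borel probability measures on $\G$ with the weak topology, and let
$\mathfrak{M}_{1,c}(\mathcal{P})$ consist of the compactly supported probability measures on $\mathcal{P}$.
For such a measure $\tau$, put $G_{\tau}=\langle\supp\tau\rangle$, $\tilde{\tau}=\tau^{\otimes\NN}$ and $M_{\tau}\varphi=\int\varphi\circ h\,d\tau(h)$.
For $\g=(\g_{1},\g_{2},\dots)$ put $\g_{n,1}=\g_{n}\circ\dots\circ\g_{1}$, with $\g_{0,1}=\mathrm{Id}$, and define
\[
T_{\infty,\tau}(z)=\tilde{\tau}(\{\g\mid\g_{n,1}(z)\to\infty\}).
\]
Let $\Wm=\{p\in(0,1)^{m}\mid\sum_{j}p_{j}=1\}$. When $h_{1},\dots,h_{m}$ are fixed, $T_{p}$ denotes $T_{\infty,\tau}$ for
$\tau=\sum_{j}p_{j}\delta_{h_{j}}$. The simplex $\Wm$ is the disjoint union of the open segments
\[
p(t)=(1-t,\,tq_{2},\dots,tq_{m}),\qquad 0<t<1,
\]
where $q_{j}>0$ and $\sum_{j\geq2}q_{j}=1$. We call them the {\bf rays} of $\Wm$, and identify each with $(0,1)\subset\CC$.

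\begin{df}
For a function $T$ on $\CCI$, let $\Var(T)$ be the set of points having no neighborhood on which $T$ is constant.
Let $\Sing(T)$, the {\bf singular support}, be the set of points having no neighborhood on which $T$ is $C^{\infty}$.

For $G\in\Gd$, the set $J(G)$ has a component $J_{\min}(G)$ which is surrounded by all the others \cite{SdpbpI}.
We call $g\in G$ {\bf outer} if $J(g)\cap J_{\min}(G)=\emptyset$.
\end{df}

Every generating set of a semigroup in $\Gd$ contains an outer element (see section~\ref{Background}).
By \cite[Theorem 2.4]{Sdc}, if $\tau\in\mathfrak{M}_{1,c}(\mathcal{P})$ and $G_{\tau}\in\Gd$, then
\[
\Sing(T_{\infty,\tau})\subset\Var(T_{\infty,\tau})\subset J(G_{\tau}).
\]

\begin{thm}
\label{t:finite}
Let $G=\langle h_{1},\dots,h_{m}\rangle\in\Gd$. Then for Lebesgue almost every $p\in\Wm$,
\[
\Sing(T_{p})=\Var(T_{p})=J(G).
\]
More precisely, number the generators so that $h_{1}$ is outer. Then the following hold.
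\begin{enumerate}
\item The set $\{p\mid\Sing(T_{p})\neq J(G)\}$ is Borel. Its intersection with each ray is polar, and so has Hausdorff dimension zero.
\item The set $\{p\mid\Var(T_{p})\neq J(G)\}$ meets each ray in an at most countable set. It is covered by the zero sets of countably many
non-zero real-analytic functions on $\Wm$.
\item For every $p\in\Wm$ and every open set $U$ meeting $J(G)$, either $T_{p}$ or one of its partial derivatives, of some order, with respect to $p$ is non-constant on $U$.
\end{enumerate}
\end{thm}

The derivatives in statement 3 are the complex Takagi functions of \cite{Scp,JS2}.

\begin{thm}
\label{t:generic}
Let $\G\subset\mathcal{P}$ be compact with $G=\langle\G\rangle\in\Gd$. Then the set of $\tau\in\mathfrak{M}_{1}(\G)$ such that
$\supp\tau=\G$ and $\Var(T_{\infty,\tau})=J(G)$ is residual in $\mathfrak{M}_{1}(\G)$.
\end{thm}

The next result has no exceptional weights. The pointwise H\"older exponent $\Hol(T,z)$ is the supremum of the $\beta\geq0$ with
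$\limsup_{y\to z}|T(y)-T(z)|/|y-z|^{\beta}<\infty$.

\begin{thm}
\label{t:dominant}
Let $\G\subset\mathcal{P}$ be compact with $G=\langle\G\rangle\in\Gd$. Let $g\in\G$ be outer, and suppose that $J(g)$ is not a round circle.
Then for each $\alpha\in(0,1)$ there is an $\epsilon>0$ with the following property.
Let $\tau$ have support $\G$, let its atoms be dense in $\G$ (as they are when $\G$ is finite), and let $\tau(\{g\})\geq1-\epsilon$.
Then $\Hol(T_{\infty,\tau},z)\leq\alpha$ for all $z$ in a dense $G_{\delta}$ subset of $J(G)$.
In particular, $T_{\infty,\tau}$ is not differentiable at these points, and $\Sing(T_{\infty,\tau})=\Var(T_{\infty,\tau})=J(G)$.
\end{thm}

Finally, Theorem~\ref{t:generic} cannot be extended to all measures of full support.

\begin{thm}
\label{t:plateau}
There exist $\tau\in\mathfrak{M}_{1,c}(\mathcal{P})$ and $r>0$ such that $G_{\tau}\in\Gd$ is hyperbolic, $T_{\infty,\tau}$ is Lipschitz continuous,
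the annulus $\{e^{-r}<|z|<e^{r}\}$ is contained in $J(G_{\tau})$, and $T_{\infty,\tau}$ is constant on this annulus.
\end{thm}

\begin{rem}
The exceptional set in statement 1 of Theorem~\ref{t:finite} can be non-empty (Example~\ref{ex:smooth}).
Two points are left open. We do not know whether the exceptional set in statement 2 is always empty, since the measure in
Theorem~\ref{t:plateau} has infinite support. We also do not know whether round circles must be excluded in Theorem~\ref{t:dominant}.
They are allowed in Theorems~\ref{t:finite} and~\ref{t:generic}.
\end{rem}

\section{Background and tools}
\label{Background}

{\bf (I) Semigroups in $\Gd$.}
Let $G\in\Gd$. The following facts are in \cite[Theorem 2.20]{SdpbpI}. We have $P^{\ast}(G)\subset\hat{K}(G)$, and every generating set contains an outer element.
An outer element $g$ satisfies $g(\hat{K}(G))\subset\inte\hat{K}(G)$, and $\inte K(g)$ is the immediate basin of an attracting fixed point lying in $\inte\hat{K}(G)$.

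Thus an outer $g$ is hyperbolic and has exactly two Fatou components. Consequently $J(g)$ is a quasicircle \cite[Chapter VI]{CG}.
In particular it is a Jordan curve of area zero.

\medskip
\noindent{\bf (II) Random dynamics.}
Let $\tau\in\mathfrak{M}_{1,c}(\mathcal{P})$ with $G_{\tau}\in\Gd$. By \cite[Theorem 2.4]{Sdc}, $T_{\infty,\tau}$ is continuous, and it is locally constant on $F(G_{\tau})$.
By the same theorem, $\hat{K}(G_{\tau})$ contains exactly one minimal non-empty compact forward invariant set. This set carries a probability measure $\mu_{\tau}$ such that
\begin{equation}
\label{eq:limit}
M_{\tau}^{n}\varphi\to\varphi(\infty)\,T_{\infty,\tau}+(1-T_{\infty,\tau})\int\varphi\,d\mu_{\tau}\qquad\text{for all }\varphi\in C(\CCI).
\end{equation}

\noindent{\bf (III) Local symmetries of Julia sets.}
We use the following special case of \cite[Theorem 2]{DFG}; see also \cite{Lu,JX}.

\begin{thm}
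\label{t:dfg}
Let $g\in\mathcal{P}$ be hyperbolic and not conjugate to a monomial. Let $\phi$ be univalent on a disc $V$ meeting $J(g)$, with $\phi^{-1}(J(g))=V\cap J(g)$.
Then there are $a,b\in\NN$ and an irreducible algebraic curve $Z\subset\CCI\times\CCI$ which is preperiodic under $(g^{a},g^{b})$ and contains the graph of $\phi$.
\end{thm}

\noindent{\bf (IV) Potential theory.}
Let $v_{n}$ be subharmonic functions on a plane domain, locally uniformly bounded above.
Then either $v_{n}\to-\infty$ locally uniformly, or the set $\{t\mid v_{n}(t)\to-\infty\}$ is polar.
This follows from the Brelot--Cartan theorem and Hartogs' lemma, applied to $\limsup v_{n}$; see \cite[\S\S3.4--3.5]{Ra}.

\section{Proofs of the main results}
\label{Proofs}

\subsection{Notation and absence of cancellation}

Until subsection~\ref{ss:plateau}, we fix a compact set $\G\subset\mathcal{P}$ with $G=\langle\G\rangle\in\Gd$ and an outer element $g\in\G$.
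Choose $R$ so that $|h(z)|\geq2|z|$ for all $h\in\G$ and $|z|\geq R/2$. Put
\[
W_{0}=\inte\hat{K}(G),\quad W_{\infty}=\CCI\setminus\overline{D(0,R)},\quad N=\CCI\setminus(W_{0}\cup W_{\infty}),\quad N_{1}=g^{-1}(N).
\]
The disjoint open sets $W_{0}$ and $W_{\infty}$ are forward invariant under $G$. So $N$ is compact and $h^{-1}(N)\subset N$ for all $h\in G$.
An orbit tends to $\infty$ if and only if it enters $W_{\infty}$. By (I) of section~\ref{Background},
\begin{equation}
\label{eq:shrink}
\text{the compact sets }g^{-n}(N)\text{ decrease to }J(g).
\end{equation}
Also, $N_{1}$ lies in $\overline{D(0,R/2)}$ and misses the compact set $\hat{K}(G)$. We fix $\rho>0$ such that
\begin{equation}
\label{eq:rho}
D(w,2\rho)\subset D(0,R)\setminus\hat{K}(G)\subset N\qquad(w\in N_{1}).
\end{equation}
Since $P^{\ast}(G)\subset\hat{K}(G)$, all inverse branches of all elements of $G^{\ast}$ are defined and univalent on these discs.
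By Montel's theorem,
\begin{equation}
\label{eq:montel}
\text{if an open set $U$ meets $J(G)$, then $h(U)$ meets $J(g)$ for some $h\in G$.}
\end{equation}
Let $\chi$ be the indicator function of $F_{\infty}(g)$. Then $\chi\circ g=\chi$, $\chi=0$ on $W_{0}$, and $\chi=1$ on $W_{\infty}$.

\begin{lem}
\label{l:escape}
There are a finite set $\G_{0}\subset\G$ and $\ell\in\NN$ such that every point of $\CCI$ is mapped outside $N$ by some composition of $\ell$ elements of $\G_{0}$.
\end{lem}
\begin{proof}
We argue as in \cite[Lemma 4.1]{Sdc}. If $z\in\hat{K}(G)$, then $g(z)\in W_{0}$. Otherwise $h(z)\in W_{\infty}$ for some $h\in G$.
In both cases the same map works near $z$, so finitely many maps suffice. Composing them with iterates of $g$ makes their lengths equal.
\end{proof}

The next lemma says that a local symmetry cannot exchange the two sides of $J(g)$. This fact is proved in \cite{DFG}.
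For completeness we deduce the form that we need from Theorem~\ref{t:dfg}.

\begin{lem}
\label{l:sides}
Suppose that $J(g)$ is not a round circle. Let $\phi$ be univalent on a domain $V$ meeting $J(g)$, with $\phi(V\cap J(g))\subset J(g)$.
Then $\chi\circ\phi=\chi$ on $V$, and $\phi(V\cap\inte K(g))\subset\inte K(g)$.
\end{lem}
\begin{proof}
Since $J(g)$ is a Jordan curve and $\phi$ is injective, $\phi(V\cap J(g))$ is relatively open in $J(g)$.
Hence Theorem~\ref{t:dfg} applies to $\phi$ on a small disc. By the identity theorem, the resulting curve $Z$ contains the whole graph of $\phi$.
We show that $\chi(x)=\chi(y)$ for all $(x,y)\in Z$. Both assertions follow from this, because $\phi$ is an open map.

Since $\chi\circ g=\chi$, we may replace $Z$ by a forward image and $(g^{a},g^{b})$ by an iterate, and so assume that $Z$ is invariant.
Let $X$ be its normalization and $\pi_{1},\pi_{2}:X\to\CCI$ the two projections, which are non-constant.
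There is a holomorphic map $\Psi:X\to X$ with $\pi_{1}\circ\Psi=g^{a}\circ\pi_{1}$ and $\pi_{2}\circ\Psi=g^{b}\circ\pi_{2}$.
In particular $\deg\Psi=\deg g^{b}$.
The finite set $S=\pi_{1}^{-1}(\infty)$ satisfies $\Psi^{-1}(S)=S$. After passing to an iterate again, $\Psi$ therefore fixes each $x\in S$ with local degree $\deg\Psi$.
Then $g^{b}$ fixes $\pi_{2}(x)$ with local degree $\deg g^{b}$. If $\pi_{2}(x)$ were finite, $g^{b}$ would be affinely conjugate to a monomial, and $J(g)$ would be a round circle.
So $\pi_{2}(S)=\{\infty\}$, and by symmetry $S=\pi_{2}^{-1}(\infty)$.
Thus for $x\in X$ and for either $i$, we have $\pi_{i}(x)\in F_{\infty}(g)$ if and only if $\Psi^{n}(x)$ tends to $S$.
\end{proof}

For a circle the lemma fails, as $z\mapsto1/z$ shows. There is a substitute for polynomial maps.

\begin{lem}
\label{l:circle}
If $P,Q$ are non-constant polynomials and $|P|=|Q|=1$ on an infinite set, then $\{|P|>1\}=\{|Q|>1\}$.
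\end{lem}
\begin{proof}
The irreducible curve $Z=(P,Q)(\CCI)$ contains infinitely many fixed points of $\iota(x,y)=(1/\bar{x},1/\bar{y})$.
As $\iota(Z)$ is also an irreducible curve, $\iota(Z)=Z$.
On $Z\cap(\CC\setminus\{0\})^{2}$ consider $v=\deg P\cdot\log|y|-\deg Q\cdot\log|x|$.
Comparing leading terms, we see that $v$ is bounded where $\max(|x|,|y|)$ is large.
Since $v\circ\iota=-v$, it is also bounded where $\min(|x|,|y|)$ is small. Hence it is bounded.
So $v\circ(P,Q)$ is a bounded harmonic function off a finite set. It is therefore constant, and the constant is $0$.
\end{proof}

\begin{lem}
\label{l:nocancel}
Let $P_{1},\dots,P_{k}$ be non-constant polynomials and $c_{1},\dots,c_{k}>0$. Let $U\subset\CC$ be open, and suppose that some $P_{i}(U)$ meets $J(g)$.
Then $\sum_{i}c_{i}\,\chi\circ P_{i}$ does not agree almost everywhere on $U$ with a continuous function.
\end{lem}
\begin{proof}
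Put $Y_{i}=P_{i}^{-1}(J(g))$ and $Y=\bigcup_{i}Y_{i}$. Take a disc $D\subset U$ meeting $Y$.
For each $i$ in turn, if $Y\cap D\not\subset Y_{i}$, replace $D$ by a smaller disc which meets $Y$ and misses $Y_{i}$.
Since $Y$ has no isolated points, we can shrink $D$ once more so that every $P_{i}$ is univalent on it.
Now each $Y_{i}\cap D$ is either empty or equal to $Y\cap D\neq\emptyset$.

If $Y_{i}\cap D$ is empty, then $\chi\circ P_{i}$ is constant on $D$. For any two of the remaining indices $i,j$, we have $\chi\circ P_{i}=\chi\circ P_{j}$ on $D$.
When $J(g)$ is a round circle, this is Lemma~\ref{l:circle} after an affine change of coordinate. Otherwise it is Lemma~\ref{l:sides} for $\phi=P_{j}\circ(P_{i}|_{D})^{-1}$.
So the sum takes exactly two values on the connected set $D$, each on a set with non-empty interior.
\end{proof}

\subsection{Proofs of Theorems~\ref{t:finite} and~\ref{t:generic}}

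Let $h_{1}=g,h_{2},\dots,h_{m}$ be elements of $\G$ which include all elements of $\G_{0}$. They need not generate $G$.
For a word $\omega=(\omega_{1},\dots,\omega_{n})$ in $\{1,\dots,m\}$, possibly empty, put
\[
|\omega|=n,\quad h_{\omega}=h_{\omega_{n}}\circ\dots\circ h_{\omega_{1}},\quad p_{\omega}=p_{\omega_{1}}\cdots p_{\omega_{n}},\quad\kappa(\omega)=\sharp\{i\mid\omega_{i}\neq1\}.
\]

\begin{lem}
\label{l:area}
There are $C>0$ and $L\in\NN$ such that $\area h_{\omega}^{-1}(N)\leq C\,2^{\kappa(\omega)-|\omega|/L}$ for all $\omega$.
\end{lem}
\begin{proof}
Let $f\in G^{\ast}$ and $w\in N_{1}$. The inverse branches $\zeta$ of $f$ map $D(w,\rho)$ onto disjoint subsets of $f^{-1}(N)$,
of area at least $\pi\rho^{2}|\zeta'(w)|^{2}$. Summing over $\zeta$ and integrating in $w$, we get
\begin{equation}
\label{eq:area}
\area f^{-1}(E)\leq\frac{\area f^{-1}(N)}{\pi\rho^{2}}\,\area E\qquad\text{for Borel sets }E\subset N_{1}.
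\end{equation}
By (\ref{eq:shrink}) we can choose $L\geq1$ with $\area g^{-L}(N)\leq\pi\rho^{2}/2$. If $f\in G^{\ast}\circ g^{L}$, then
$f^{-1}(N)\subset g^{-L}(N)\subset N_{1}$, so the factor in (\ref{eq:area}) is at most $1/2$.

Cut $\omega$ into consecutive blocks of length $L$ and a remainder. The number $b$ of blocks consisting only of $1$'s is at least $|\omega|/L-1-\kappa(\omega)$.
If $b\geq1$, write $h_{\omega}=f_{b}\circ\dots\circ f_{1}\circ f_{0}$ with $f_{0}\in G^{\ast}$ and $f_{1},\dots,f_{b}\in G^{\ast}\circ g^{L}$.
Start from $f_{b}^{-1}(N)\subset N_{1}$ and apply (\ref{eq:area}) to $f_{b-1},\dots,f_{0}$ in turn. This gives
$\area h_{\omega}^{-1}(N)\leq2^{1-b}(\area N)^{2}/(\pi\rho^{2})$. If $b=0$, use $h_{\omega}^{-1}(N)\subset N$.
\end{proof}

\begin{lem}
\label{l:series}
For $p\in\Wm$ we have
\begin{equation}
\label{eq:series}
T_{p}=\chi+\sum_{\omega}\sum_{j=2}^{m}p_{\omega}p_{j}\,(\chi\circ h_{j}\circ h_{\omega}-\chi\circ h_{\omega}),
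\end{equation}
and $p\mapsto T_{p}(z)$ is real-analytic on $\Wm$ for every $z$.
Moreover, the series converges absolutely in $L^{1}(\CC)$, locally uniformly for $p$ in an open subset of
$\{p\in\CC^{m}\mid\sum_{j}p_{j}=1\}$ which contains $\Wm$ and the vertex $(1,0,\dots,0)$.
\end{lem}
\begin{proof}
For complex $p$, put $\theta_{n}(p)=\sup_{z}\sum_{|\omega|=n}|p_{\omega}|\,1_{N}(h_{\omega}(z))$.
Backward invariance of $N$ gives $\theta_{n+\ell}\leq\theta_{n}\theta_{\ell}$.
The function $\theta_{\ell}$ is a maximum of finitely many continuous functions, and $\theta_{\ell}<1$ on $\Wm$ by Lemma~\ref{l:escape}.
So $\theta_{n}\to0$ exponentially, locally uniformly on a complex neighborhood of $\Wm$.

Let $S_{n}=\sum_{|\omega|=n}p_{\omega}\,\chi\circ h_{\omega}$. For $p\in\Wm$ we have $|S_{n}-T_{p}|\leq\theta_{n}(p)$.
Since $\sum_{j}p_{j}=1$ and $\chi\circ h_{1}=\chi$, the difference $S_{n+1}-S_{n}$ is the part of the series with $|\omega|=n$. This proves (\ref{eq:series}).

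The term indexed by $(\omega,j)$ is bounded in modulus by $|p_{\omega}p_{j}|\,1_{N}\circ h_{\omega}$, and so vanishes off $N$.
Near $\Wm$ the series therefore converges uniformly in $z$, and hence also in $L^{1}$. This gives the analyticity.
By Lemma~\ref{l:area},
\[
\sum_{|\omega|=n}|p_{\omega}|\area h_{\omega}^{-1}(N)\leq C\,2^{-n/L}\Big(|p_{1}|+2\sum_{j\geq2}|p_{j}|\Big)^{n},
\]
which gives the convergence in $L^{1}$ near the vertex.
\end{proof}

\begin{prop}
\label{p:ray}
Let $U\subset\CC$ be a disc such that $h_{\omega}(U)$ meets $J(g)$ for some word $\omega$. Then for each ray $p(t)$, the set of $t\in(0,1)$
for which $T_{p(t)}$ is $C^{\infty}$ on $U$ is polar.
\end{prop}
\begin{proof}
By Lemma~\ref{l:series}, formula (\ref{eq:series}) extends $t\mapsto T_{p(t)}-\chi$ to a holomorphic $L^{1}$-valued function on a plane domain $\Omega\supset[0,1)$.
Write $T_{p(t)}=\sum_{i\geq0}t^{i}C_{i}$ near $t=0$. The coefficients can be computed term by term from (\ref{eq:series}), and $C_{0}=\chi$.

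Let $k$ be the least value of $\kappa(\omega)$ over all words, including the empty word, such that $h_{\omega}(U)$ meets $J(g)$.
Let $\omega^{0}$ attain this value. Since $g^{-1}(J(g))=J(g)$, we may assume that $\omega^{0}$ does not end in $1$.
Choose a disc $U'$ with $\overline{U'}\subset U$ such that $h_{\omega^{0}}(U')$ meets $J(g)$.

\smallskip
\noindent Claim. $C_{k}$ does not agree almost everywhere on $U'$ with a continuous function.
\smallskip

If $k=0$, this is Lemma~\ref{l:nocancel} for the identity map. Let $k\geq1$, and let $\mathcal{T}$ be the set of words $\omega$ with $\kappa(\omega)<k$ and
$h_{\omega}(\overline{U'})\cap N\neq\emptyset$. This set is closed under taking prefixes.
Suppose that it is infinite. By K\"onig's lemma it contains all prefixes of an infinite word, which has the form $\omega111\cdots$ with $\kappa(\omega)<k$.
By compactness and (\ref{eq:shrink}), $h_{\omega}(\overline{U'})$ then meets $J(g)$, contrary to the choice of $k$. So $\mathcal{T}$ is finite.

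We now restrict (\ref{eq:series}) to $U'$. The terms with $\kappa(\omega)\geq k$ are divisible by $t^{k+1}$.
The other terms vanish on $U'$ unless $\omega\in\mathcal{T}$.
By the choice of $k$, the function $\chi\circ h_{\omega}$ is constant on $U$ whenever $\kappa(\omega)<k$.
In particular the terms with $\kappa(\omega)\leq k-2$ are constant in $z$.
If $\kappa(\omega)=k-1$, then $p_{\omega}p_{j}=c_{\omega,j}t^{k}+O(t^{k+1})$ with $c_{\omega,j}>0$. Therefore
\[
C_{k}=\text{const}+\sum_{\omega\in\mathcal{T},\ \kappa(\omega)=k-1}\ \sum_{j=2}^{m}c_{\omega,j}\,\chi\circ h_{j}\circ h_{\omega}\qquad\text{a.e.\ on }U'.
\]
The map $h_{\omega^{0}}$ occurs in this finite sum, because $h_{j}^{-1}(J(g))\subset N$. The claim now follows from Lemma~\ref{l:nocancel}.

Take $\psi\in C_{c}^{\infty}(U)$ with $\psi=1$ on $U'$, and let $\mathcal{F}$ be the Fourier transform on $\RR^{2}$.
By the claim, the bounded function $\mathcal{F}(\psi C_{k})$ is not integrable. So there are $\xi_{n}\in\RR^{2}$ with $3\leq|\xi_{n}|\to\infty$ and
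$|\mathcal{F}(\psi C_{k})(\xi_{n})|\geq|\xi_{n}|^{-3}$. The functions
\[
v_{n}(t)=\frac{\log|\mathcal{F}(\psi T_{p(t)})(\xi_{n})|}{\log|\xi_{n}|}
\]
are subharmonic on $\Omega$ and locally uniformly bounded above. For a fixed small $r>0$, Cauchy's inequality gives
$\max_{|t|=r}v_{n}\geq-3+k\log r/\log|\xi_{n}|$. So $v_{n}$ does not tend to $-\infty$ locally uniformly, and by (IV) the set $\{t\mid v_{n}(t)\to-\infty\}$ is polar.
If $T_{p(t)}$ is $C^{\infty}$ on $U$, then $\mathcal{F}(\psi T_{p(t)})$ decays faster than any power, so $t$ belongs to this set.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{t:finite}:}
Take $\G=\{h_{1},\dots,h_{m}\}$ and $g=h_{1}$. Let $\mathcal{U}$ be the countable family of discs with rational center and radius which meet $J(G)\subset\CC$.
Then $\Sing(T_{p})\neq J(G)$ if and only if $T_{p}$ is $C^{\infty}$ on some $U\in\mathcal{U}$.
This is a Borel condition on $p$, since it can be expressed by the decay of $\mathcal{F}(\psi T_{p})$ for countably many test functions $\psi$,
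and $\mathcal{F}(\psi T_{p})(\xi)$ is continuous in $p$.
By (\ref{eq:montel}), Proposition~\ref{p:ray} applies to every $U\in\mathcal{U}$. This proves statement 1, and Fubini's theorem gives the assertion for almost every $p$.

Fix $U\in\mathcal{U}$ and a ray. By Proposition~\ref{p:ray} there are $z,z'\in U$ such that the real-analytic function $p\mapsto T_{p}(z)-T_{p}(z')$ is not identically zero on this ray.
It vanishes whenever $T_{p}$ is constant on $U$, which proves statement 2.
Since $\Wm$ is connected, this function cannot vanish to infinite order at any point, which proves statement 3.
\qed

\medskip
\noindent{\bf Proof of Theorem~\ref{t:generic}:}
Let $\mathcal{U}$ be as above. For $U\in\mathcal{U}$, let $O_{U}$ be the set of $\tau\in\mathfrak{M}_{1}(\G)$ for which there are $z,z'\in U$ and $n\in\NN$ with
\[
\tilde{\tau}(\{\g_{n,1}(z)\in W_{\infty}\})+\tilde{\tau}(\{\g_{n,1}(z')\in W_{0}\})>1.
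\]
Both events are open, so $O_{U}$ is open. The inequality implies $T_{\infty,\tau}(z)>T_{\infty,\tau}(z')$.

We show that $O_{U}$ is dense. By (\ref{eq:montel}), any $\tau$ can be approximated by measures $\sum_{j}p_{j}\delta_{h_{j}}$, $p\in\Wm$, such that $h_{1}=g$,
$\G_{0}\subset\{h_{1},\dots,h_{m}\}$, and some $h_{\omega}(U)$ meets $J(g)$.
By Proposition~\ref{p:ray}, after an arbitrarily small change of $p$ we have $T_{p}(z)>T_{p}(z')$ for some $z,z'\in U$.
Since $\theta_{n}(p)\to0$, the sum displayed above tends to $T_{p}(z)+1-T_{p}(z')>1$. So the approximating measure lies in $O_{U}$.

The measures with support $\G$ form a dense $G_{\delta}$ set. Intersecting it with all the sets $O_{U}$ proves the theorem.
\qed

\subsection{Proof of Theorem~\ref{t:dominant}}

Assume that $J(g)$ is not a round circle. Let $\Lambda\geq2$ be a Lipschitz constant on $D(0,2R)$ for all $h\in\G$.
By the Koebe distortion theorem there is a $K_{0}\geq1$ such that
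$\diam\beta(D(w,3\rho/2))\leq K_{0}\diam\beta(D(w,\rho))$ for every univalent function $\beta$ on a disc $D(w,2\rho)$. Put
\[
s=\rho/(20K_{0}\Lambda).
\]
For each $w\in J(g)$ choose points $w^{+}\in F_{\infty}(g)$ and $w^{-}\in\inte K(g)$ in $D(w,\rho/4)$.
Since $J(g)$ is compact, we can take all these points from one finite set.

\begin{lem}
\label{l:compact}
There are $\eta>0$ and $L\in\NN$ with the following property. Let $w\in J(g)$, and let $\phi:D(w,3\rho/2)\to D(0,R)$ be univalent with
\[
\diam\phi(D(w,\rho))\geq s,\qquad\phi(J(g)\cap D(w,\rho/2))\subset D(J(g),\eta).
\]
Then $g^{L}(\phi(w^{+}))\in W_{\infty}$ and $g^{L}(\phi(w^{-}))\in W_{0}$.
\end{lem}
\begin{proof}
Otherwise there is a counterexample $(w_{n},\phi_{n})$ with $\eta=1/n$ and $L=n$ for each $n$.
Along a subsequence, $w_{n}\to w$, the points $w_{n}^{\pm}=y^{\pm}$ do not depend on $n$, and $\phi_{n}\to\phi$ locally uniformly on $D(w,3\rho/2)$.
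The diameter bound shows that $\phi$ is non-constant, hence univalent. It maps $J(g)\cap D(w,\rho/2)$ into $J(g)$.
By Lemma~\ref{l:sides}, $\phi(y^{+})\in F_{\infty}(g)$ and $\phi(y^{-})\in\inte K(g)$.
So some iterate of $g$ maps neighborhoods of these two points into $W_{\infty}$ and $W_{0}$ respectively, and all later iterates do too.
This is a contradiction for large $n$.
\end{proof}

We now fix the remaining constants. By (\ref{eq:shrink}) we may enlarge $L$ so that $g^{-L}(N)\subset D(J(g),\eta/2)$. Let
\[
0<\delta<\min\{\rho/4,\ \eta/4,\ s\Lambda^{-L}\}.
\]
Let $I\in\NN$ be such that each non-empty subset of a disc of radius $\rho$ has a $\delta$-dense subset with at most $I$ points.
By hyperbolicity of $g$ and the Koebe distortion theorem, there is a $\lambda>1$, and for each $P\in G^{\ast}$ a constant $C_{P}$, such that
\begin{equation}
\label{eq:contract}
\diam\beta(D(w,\rho))\leq C_{P}\lambda^{-n}
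\end{equation}
for all $w\in J(g)$, $n\geq0$ and all inverse branches $\beta$ of $g^{n}\circ P$ on $D(w,2\rho)$.
Choose $k\in\NN$ with $C_{\mathrm{Id}}\lambda^{-k}<\delta$. Given $\alpha$, choose $\epsilon>0$ so that
\begin{equation}
\label{eq:eps}
L\epsilon\leq\frac{1}{8},\qquad(1-\epsilon)^{k}>1-\frac{1}{8I},\qquad(1-\epsilon)\lambda^{\alpha}>1.
\end{equation}
Let $\tau$ be as in the theorem and write $T=T_{\infty,\tau}$. Let $U$ be a disc meeting $J(G)$.
By (\ref{eq:montel}), Hurwitz's theorem and the density of the atoms, there is a composition $P$ of atoms of $\tau$ such that $P(U)$ meets $J(g)$.

For a bounded domain $B$ and $\g\in\G^{\NN}$, let $n_{B}(\g)\in\{0,1,\dots,\infty\}$ be the first time $n$ at which
\[
\g_{n,1}(B)\cap N\neq\emptyset\quad\text{and}\quad\diam\g_{n,1}(B)\geq s.
\]
This is a stopping time. Put $\mathcal{S}(B)=\{n_{B}<\infty\}$ and $\nu(B)=\tilde{\tau}(\mathcal{S}(B))$. We record three properties.
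\begin{itemize}
\item[(a)] If $B'\subset B$, then $\mathcal{S}(B')\subset\mathcal{S}(B)$ and $n_{B'}\geq n_{B}$.
\item[(b)] If $j<n_{B}(\g)<\infty$, then $\g_{j,1}(B)$ meets $N$, by backward invariance. So it has diameter less than $s$ and lies in $D(0,2R)$.
Hence the next map multiplies its diameter by at most $\Lambda$.
\item[(c)] If $\g\notin\mathcal{S}(B)$, then either all points of $B$ tend to $\infty$ under $\g$ or none does.
Indeed, either some image of $B$ misses $N$, and then it lies in $W_{0}$ or in $W_{\infty}$, or all the images lie in $D(0,2R)$.
\end{itemize}

A {\bf cell of level $n$} is a set $B=\beta(D(w,\rho))$, given together with a point $w\in J(g)$ and an inverse branch $\beta$ of $g^{n}\circ P$ on $D(w,2\rho)$.
Every sequence that begins with the factors of $P$ followed by $n$ copies of $g$ lies in $\mathcal{S}(B)$. Hence there is a $c>0$ with
\begin{equation}
\label{eq:mass}
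\nu(B)\geq c(1-\epsilon)^{n}\qquad\text{for all cells $B$ of level $n$ and all $n$.}
\end{equation}
For each cell choose at most $I$ points $y_{i}$ forming a $\delta$-dense subset of $J(g)\cap D(w,\rho/2)$.
Let $V_{i}$ be the component of $g^{-k}(D(g^{k}(y_{i}),\rho))$ containing $y_{i}$. Then $\diam V_{i}<\delta$, so $V_{i}\subset D(w,3\rho/4)$.
The sets $B_{i}=\beta(V_{i})\subset B$ are cells of level $n+k$, which we call the children of $B$.
We say that $B$ is {\bf good} if $\nu(B_{i})\geq(1-\frac{1}{8I})\nu(B)$ for all $i$.

\begin{lem}
\label{l:goodexist}
The disc $U$ contains good cells of arbitrarily high level.
\end{lem}
\begin{proof}
A point of $U\cap P^{-1}(J(g))$ lies in a cell of each level. By (\ref{eq:contract}) these cells lie in $U$ when the level $n$ is high.
Suppose that neither such a cell nor any of its descendants is good. Then for every $j$ it has a descendant $B$ of level $n+jk$ with $\nu(B)\leq(1-\frac{1}{8I})^{j}$.
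For large $j$ this contradicts (\ref{eq:eps}) and (\ref{eq:mass}).
\end{proof}

\begin{lem}
\label{l:goodjump}
If $B=\beta(D(w,\rho))$ is a good cell with $\diam B<s$, then $T(\beta(w^{+}))-T(\beta(w^{-}))\geq\nu(B)/2$.
\end{lem}
\begin{proof}
Let $\mathcal{S}'$ consist of those $\g\in\bigcap_{i}\mathcal{S}(B_{i})$ for which the $L$ maps following time $n_{B}(\g)$ are all equal to $g$.
By (a), goodness and the strong Markov property,
\begin{equation}
\label{eq:most}
\tilde{\tau}(\mathcal{S}(B)\setminus\mathcal{S}')\leq I\cdot\frac{\nu(B)}{8I}+L\epsilon\,\nu(B)\leq\frac{\nu(B)}{4}.
\end{equation}
Let $\g\in\mathcal{S}'$, $f=\g_{n_{B},1}$ and $\phi=f\circ\beta$. We verify the hypotheses of Lemma~\ref{l:compact}.

By (b), $s\leq\diam f(B)\leq\Lambda s$. Cauchy's estimate gives $|\phi'|\leq4\Lambda s/\rho\leq1$ on $D(w,3\rho/4)$, so $\diam f(B_{i})<\delta$.
Since $\Lambda^{L}\delta<s$ and $n_{B_{i}}<\infty$, properties (a) and (b) show that $n_{B_{i}}>n_{B}+L$.
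Hence $g^{L}(f(B_{i}))$ meets $N$. In other words,
\begin{equation}
\label{eq:meet}
\phi(V_{i})\cap g^{-L}(N)\neq\emptyset\qquad\text{for all }i.
\end{equation}
Each $y\in J(g)\cap D(w,\rho/2)$ is within $2\delta$ of all points of some $V_{i}$. So $\phi(y)$ is within $2\delta+\eta/2<\eta$ of $J(g)$.

It remains to check univalence. By (\ref{eq:meet}) there is an $x\in B$ with $w'=f(x)\in N_{1}$.
Let $\zeta$ be the inverse branch of $f$ on $D(w',2\rho)$ with $\zeta(w')=x$. Since $B$ is connected, $B\subset\zeta(\overline{D(w',\Lambda s)})$.
The Koebe growth theorem gives $\diam B\leq8\Lambda s|\zeta'(w')|$, and therefore
\[
\diam\beta(D(w,3\rho/2))\leq8K_{0}\Lambda s|\zeta'(w')|<\tfrac{1}{2}\rho|\zeta'(w')|.
\]
By the Koebe one-quarter theorem, $\beta(D(w,3\rho/2))\subset\zeta(D(w',2\rho))$.
So $\phi$ is univalent on $D(w,3\rho/2)$, and its values there lie in $D(0,R)$ by (\ref{eq:rho}).

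By Lemma~\ref{l:compact}, under every $\g\in\mathcal{S}'$ the point $\beta(w^{+})$ tends to $\infty$ and the point $\beta(w^{-})$ does not.
By (c), sequences outside $\mathcal{S}(B)$ contribute nothing to $T(\beta(w^{+}))-T(\beta(w^{-}))$.
By (\ref{eq:most}), this difference is at least $\frac{3}{4}\nu(B)-\frac{1}{4}\nu(B)$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{t:dominant}:}
By Lemmas~\ref{l:goodexist} and~\ref{l:goodjump}, together with (\ref{eq:contract}) and (\ref{eq:mass}), for arbitrarily large $n$ there are $z,z'\in U$ with
\[
|z-z'|\leq C_{P}\lambda^{-n},\qquad T(z)-T(z')\geq\tfrac{c}{2}(1-\epsilon)^{n}.
\]
By (\ref{eq:eps}), $T$ is not $\alpha$-H\"older continuous on $U$. This holds for every disc $U$ meeting $J(G)$.

Consider the closed sets
\[
E_{j}=\{z\in J(G)\mid|T(y)-T(z)|\leq j|y-z|^{\alpha}\text{ for all }y\in\CC\}.
\]
Suppose that $E_{j}\supset U\cap J(G)\neq\emptyset$ for a disc $U$, and let $y,y'\in U$. If the segment $[y,y']$ misses $J(G)$, then $T(y)=T(y')$.
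Otherwise it contains a point of $E_{j}$, and $|T(y)-T(y')|\leq2j|y-y'|^{\alpha}$. This contradicts the previous paragraph.
So every $E_{j}$ is nowhere dense in $J(G)$. Since $T$ is bounded, $\Hol(T,z)\leq\alpha$ at each point of the dense $G_{\delta}$ set $J(G)\setminus\bigcup_{j}E_{j}$.
\qed

\subsection{Proof of Theorem~\ref{t:plateau}}
\label{ss:plateau}

We construct $\tau$ so that $T_{\infty,\tau}$ depends only on $|z|$. One family of generators, built from a lemniscate which is not star-shaped about $0$,
makes a negative contribution to the radial derivative near $|z|=1$. A family of monomials cancels this contribution exactly.

\smallskip
\noindent{\bf Step 1: a negative contribution.}
Let $Q(z)=0.99\,z(z-2)$. Its finite critical value is $-0.99$. We have $|Q|\leq1/2$ for $|z|\leq e^{-2}$ and $|Q|\geq2$ for $|z|\geq e^{2}$.
Let $H(v)$ be the proportion of the circle $|z|=e^{v}$ on which $|Q|>1$. Each such circle meets $\{|Q|=1\}$ in at most two points, so $H$ is continuous.
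We have
\[
|Q(e^{i\theta})|^{2}=0.99^{2}\big(1+8\sin^{2}(\theta/2)\big),\qquad|Q(2e^{i\theta})|=0.99\cdot8\,|\sin(\theta/2)|.
\]
Thus $|Q(e^{i\theta})|\leq1$ forces $|\sin(\theta/2)|<1/16$, whereas $|Q(2e^{i\theta})|\leq1$ holds whenever $|\sin(\theta/2)|\leq1/8$.
So $H(0)>H(\log2)$. Since $H$ is not non-decreasing, there is a non-negative $\psi\in C_{c}^{\infty}((-2,2))$ with $\int H\psi'>0$.

For $b\in C^{1}([-3,3])$ and $|x|\leq1$, put
\begin{equation}
\label{eq:A}
A(x)=b(x-2)+\int_{-2}^{2}H(v)\,b'(x-v)\,dv.
\end{equation}
For $b(a)=\psi(-a)$ we get $A(0)=-\int H\psi'<0$. Adding a small constant and approximating in $C^{1}$, we obtain a real polynomial $b$ which is positive on $[-3,3]$ and has $A(0)<0$.
After multiplying $b$ by a small positive number, we can fix $r\in(0,1/2]$ with
\[
\int_{-3}^{3}b\leq\frac14,\qquad-\frac18\leq A<0\ \text{ on }[-2r,2r].
\]
Note that $A$ lies in the finite-dimensional space $\Pi$ of real polynomials of degree at most $\deg b$.

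\smallskip
\noindent{\bf Step 2: the semigroup.}
For a large integer $n$, let $\G$ be the compact set consisting of the maps
\begin{align*}
f_{a,\theta}(z)&=Q(e^{-a+i\theta}z)^{n},&&|a|\leq3,\ \ 0\leq\theta\leq2\pi,\\
k_{a}(z)&=(e^{-a}z)^{n},&&a\in[-2r,2r]\cup[6,7].
\end{align*}
Here the exponent $n$ denotes a power. Put $V_{0}=\{|z|<e^{-9}\}$ and $V_{\infty}=\{|z|>e^{9}\}$. If $n$ is large, then every $h\in\G$ has the following properties.
\begin{itemize}
\item It maps $\{|z|\leq e^{-8}\}$ into $V_{0}$ and $\{|z|\geq e^{8}\}$ into $V_{\infty}$.
\item Its finite critical values belong to $\{0,(-0.99)^{n}\}\subset V_{0}$.
\item It maps the annulus $\{5<\log|z|<5.5\}$ into $V_{0}$ or into $V_{\infty}$.
\end{itemize}
So $G=\langle\G\rangle$ satisfies $P^{\ast}(G)\subset\overline{V_{0}}\subset F(G)$, and this annulus lies in $F(G)$.
On the other hand, $J(G)$ contains the circles $J(k_{a})=\{\log|z|=na/(n-1)\}$. They occur on both sides of the annulus, and they cover $\{e^{-r}<|z|<e^{r}\}$.
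Thus $G\in\Gd$, and $G$ is hyperbolic.

\smallskip
\noindent{\bf Step 3: the measure.}
Let $\mathcal{K}$ be the set of continuous functions $\Phi:[-\infty,\infty]\to[0,1]$ with $\Phi=0$ on $[-\infty,-8]$ and $\Phi=1$ on $[8,\infty]$.
It is closed and convex for the supremum norm. For $\Phi\in\mathcal{K}$ put
\[
H_{\Phi}(v)=\frac{1}{2\pi}\int_{0}^{2\pi}\Phi\big(n\log|Q(e^{v+i\theta})|\big)\,d\theta.
\]
For large $n$ we have $H_{\Phi}=0$ on $(-\infty,-2]$ and $H_{\Phi}=1$ on $[2,\infty)$.
The integrand equals the indicator function of $\{|Q|>1\}$ except where $|\log|Q||\leq8/n$.
Hence $\int|H_{\Phi}-H|\to0$ as $n\to\infty$, uniformly in $\Phi$.

Define $A_{\Phi}\in\Pi$ by (\ref{eq:A}) with $H_{\Phi}$ in place of $H$. Put $\sigma=8/n$, and define a linear map $\mathcal{L}_{\Phi}:\Pi\to\Pi$ by
\[
\mathcal{L}_{\Phi}u(x)=u(x-\sigma)+\int_{-\sigma}^{\sigma}\Phi(nv)\,u'(x-v)\,dv.
\]
As $n\to\infty$ we have $A_{\Phi}\to A$ and $\mathcal{L}_{\Phi}\to\mathrm{Id}$, uniformly in $\Phi$.
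We fix $n$ so large that, in addition to the above, $\sigma<r$, every $\mathcal{L}_{\Phi}$ is invertible, and the polynomials
\[
u_{\Phi}=-\mathcal{L}_{\Phi}^{-1}A_{\Phi}
\]
form a bounded subset of $\Pi$ and satisfy $0<u_{\Phi}\leq1/4$ on $[-2r,2r]$.
Then $c_{\Phi}=1-\int_{-3}^{3}b-\int_{-2r}^{2r}u_{\Phi}\geq1/4$.

Let $\tau_{\Phi}$ be the probability measure which chooses $f_{a,\theta}$ with density $b(a)/(2\pi)$, and chooses $k_{a}$ with density $u_{\Phi}(a)$ on $[-2r,2r]$
and density $c_{\Phi}$ on $[6,7]$. Its support is $\G$.
The operator $M_{\tau_{\Phi}}$ sends $\Phi(\log|z|)$ to $(\Theta\Phi)(\log|z|)$, where
\begin{equation}
\label{eq:Theta}
\begin{split}
(\Theta\Phi)(x)={}&\int_{-3}^{3}H_{\Phi}(x-a)\,b(a)\,da+\int_{-2r}^{2r}\Phi(n(x-a))\,u_{\Phi}(a)\,da\\
&+c_{\Phi}\int_{6}^{7}\Phi(n(x-a))\,da.
\end{split}
\end{equation}
Let $|x|<r$. Then the third term vanishes, and the first two are equal to
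\begin{gather*}
\int_{-3}^{x-2}b(a)\,da+\int_{-2}^{2}H_{\Phi}(v)\,b(x-v)\,dv,\\
\int_{-2r}^{x-\sigma}u_{\Phi}(a)\,da+\int_{-\sigma}^{\sigma}\Phi(nv)\,u_{\Phi}(x-v)\,dv
\end{gather*}
respectively. Differentiating, we obtain
\begin{equation}
\label{eq:flat}
(\Theta\Phi)'=A_{\Phi}+\mathcal{L}_{\Phi}u_{\Phi}=0\quad\text{on }(-r,r),\quad\text{for every }\Phi\in\mathcal{K}.
\end{equation}

\noindent{\bf Step 4: the fixed point.}
The map $\Theta$ is continuous, and $\Theta(\mathcal{K})\subset\mathcal{K}$ by the first property in Step 2.
Each term of (\ref{eq:Theta}) is the convolution of a function bounded by $1$ with a function whose total variation is bounded independently of $\Phi$.
So the functions $\Theta\Phi$ have a common Lipschitz constant, and $\Theta(\mathcal{K})$ is relatively compact.
By Schauder's theorem there is a $\Phi\in\mathcal{K}$ with $\Theta\Phi=\Phi$.

Let $\tau=\tau_{\Phi}$ and $\varphi(z)=\Phi(\log|z|)$. Then $M_{\tau}\varphi=\varphi$, $\varphi(0)=0$ and $\varphi(\infty)=1$.
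All generators fix $0$, so $\mu_{\tau}=\delta_{0}$, and (\ref{eq:limit}) gives $\varphi=T_{\infty,\tau}$.
This function is Lipschitz continuous, and by (\ref{eq:flat}) it is constant on $\{e^{-r}<|z|<e^{r}\}$. This annulus lies in $J(G_{\tau})$ by Step 2.
\qed

\section{Examples}
\label{Examples}

\begin{ex}[An exceptional probability vector]
\label{ex:smooth}
Let $G$ be generated by the maps $e^{-b}z^{4}$ with $b\in\{0,1,8,9\}$. They act on $x=\log|z|$ by $x\mapsto4x-b$.
The set $S=[0,1]\cup[2,3]$ is the union of the four sets $(S+b)/4$, and these have disjoint interiors.
Hence $J(G)=\{\log|z|\in S\}$ and $G\in\Gd$.
Under the choices $b_{1},b_{2},\dots$, the orbit of $z$ tends to $\infty$ exactly when $x>\sum_{i}b_{i}4^{-i}$.
For equal weights this sum is uniformly distributed on $S$. So $T_{p}(z)=\frac12\log|z|$ on $\{1<|z|<e\}\subset J(G)$, and $\Sing(T_{p})\neq J(G)$.
Thus the equality $\Sing(T_{p})=J(G)$ of Theorem~\ref{t:finite} need not hold for every $p$.
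\end{ex}

\begin{ex}[A Julia set with interior]
Let $g(z)=a(z^{3}+z)$ with $a>0$ small, and let $G=\langle g,z^{2},z^{2}/2\rangle$.
The unit disc contains all finite critical values of the generators. It is forward invariant, and so is $\{|z|>2a^{-1/2}\}$.
Each generator maps the circle $|z|=a^{-0.3}$ into one of these two sets, so this circle lies in $F(G)$.
It separates the annulus $J(\langle z^{2},z^{2}/2\rangle)=\{1\leq|z|\leq2\}$ from the connected set $J(g)$, which contains the repelling fixed point $\sqrt{1/a-1}$.
So $G\in\Gd$ and $g$ is outer. Since $g$ has two distinct finite critical points, $J(g)$ is not a round circle.
Condition (\ref{eq:sep}) fails, because both quadratic generators map the circle $|z|=\sqrt{2}$ into $J(G)$.
Theorems~\ref{t:finite} and~\ref{t:dominant} both apply to $G$.
\end{ex}

\end{document}
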